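\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[The covering indices of a Banach space]{The possible values of the covering indices of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in ZFC all the simultaneous values of six invariants of a Banach space: the Lindel\"of, Nagami, $\mathcal{K}$-determinacy and $\mathcal{K}$-analyticity indices of the weak topology, and the numbers of weakly compact sets needed to generate the space and a superspace. We also find the possible density characters, except at certain cardinals whose existence requires large cardinals. This answers questions of Avil\'es.
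\end{abstract}

\maketitle

Weakly compactly generated Banach spaces, their subspaces, and the weakly $\mathcal{K}$-analytic, weakly countably determined and weakly Lindel\"of spaces form an increasing chain of classes. Each class is described by the countability of a cardinal index, and it is natural to ask which values these indices can take on one and the same space. The indices are the following (see Sections \ref{card} and \ref{sums} for notation).

\begin{defn}
Let $X$ be a real Banach space with its weak topology. Each of the following is the least infinite cardinal $\rho$ with the stated property.
\begin{enumerate}
\item $\ell(X)$: every open cover of $X$ has a subcover of size at most $\rho$.
\item $Nag(X)$, $\ell\Sigma(X)$, $\ell K(X)$: there is an usco onto $X$ from a space of weight at most $\rho$ which is, respectively, completely regular, metric, complete metric.
\item $CG(X)$: some union of $\rho$ weakly compact sets is linearly dense in $X$.
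\item $SCG(X)$: $X$ is a subspace of a Banach space $W$ with $CG(W)\leq\rho$.
\end{enumerate}
\end{defn}

They always satisfy
$$\ell(X)\leq Nag(X)\leq\ell\Sigma(X)\leq\ell K(X)\leq SCG(X)\leq CG(X)\leq dens(X),$$
see \cite{Aviles,CMO}. Avil\'es \cite{Aviles} proved that $CG(X)$ is not bounded in terms of $\ell(X)$. He described the triples $(\ell K(X),CG(X),dens(X))$ by means of two cardinal functions $\mathbf{d}(\kappa)$ and $\mathbf{b}_\kappa(\tau)$, and he solved the parallel problem for subspaces. He left open the relations between $Nag(X)$, $\ell\Sigma(X)$ and $\ell K(X)$, and in particular whether a Banach space can satisfy $Nag(X)<\ell\Sigma(X)$ or $\omega<\ell\Sigma(X)<\ell K(X)$ \cite[Section 8]{Aviles}. The first inequality was obtained for a topological space in \cite{CMO} and for a space $C_p(K)$ in \cite{Aviles}. Spaces with $\omega=\ell\Sigma(X)<\ell K(X)$ go back to Talagrand \cite{WCD}, and further ones appear in \cite{High}. We do not know of any earlier answer to the two questions.

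We give the complete list of relations among the six indices. One more function is needed: $\mathbf{m}(\nu)$ is the least weight of a metric space which maps continuously onto $\{0,1\}^\nu$.

\begin{thm}\label{main}
For infinite cardinals $\lambda\leq\nu\leq\sigma\leq\kappa\leq\mu\leq\tau$, the following statements are equivalent:
\begin{enumerate}
\item $\sigma\leq\mathbf{m}(\nu)$, $\tau\leq\sigma^\omega$ and $\tau\leq\mathbf{d}(\kappa)$.
\item Some Banach space $X$ has $\ell(X)=\lambda$, $Nag(X)=\nu$, $\ell\Sigma(X)=\sigma$, $\ell K(X)=\kappa$, $SCG(X)=\mu$ and $CG(X)=\tau$.
\end{enumerate}
\end{thm}

For example, there is a weakly Lindel\"of space with $Nag(X)=\omega_1$ and $\ell\Sigma(X)=\omega_2$, and another with $\ell\Sigma(X)=\omega_\omega$ and $\ell K(X)=\omega_{\omega+1}$. Also, every infinite cardinal up to $2^\omega$ is the $\mathcal{K}$-analyticity index of a weakly countably determined space.

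To add the density character we use a companion function $\mathbf{n}_\nu(\sigma)$, and we set aside certain \emph{exceptional} cardinals (Definition \ref{exc}). Successors of regular cardinals and cardinals of countable cofinality are never exceptional. There are no exceptional cardinals at all if GCH holds or if $0^\sharp$ does not exist.

\begin{thm}\label{density}
Let $\lambda\leq\nu\leq\sigma\leq\kappa\leq\mu\leq\tau$ satisfy Theorem \ref{main}(1), and let $\delta$ be an infinite cardinal. If $\delta$ is not exceptional, or if $\nu=\kappa$, the following statements are equivalent:
\begin{enumerate}
\item $\delta\geq\mathbf{b}_\kappa(\tau)$ and $\delta\geq\mathbf{n}_\nu(\sigma)$.
\item Some Banach space as in Theorem \ref{main}(2) has $dens(X)=\delta$.
\end{enumerate}
\end{thm}

The case $\nu=\kappa$ contains \cite[Theorem 4]{Aviles} and the nontrivial range $\kappa\leq\tau$ of \cite[Theorem 3]{Aviles}, now with an arbitrary Lindel\"of number $\lambda\leq\kappa$. The implication from (2) to (1) holds for every $\delta$. We have not proved the converse when $\delta$ is exceptional and $\nu<\kappa$; in that case the theorem gives a space of density $\delta^{++}$.

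A further question in \cite[Section 8]{Aviles} is whether the weak and the pointwise topology of $C(K)$ have the same Nagami index. The answer is negative under CH, and under any single instance of GCH at a strong limit cardinal of countable cofinality.

\begin{thm}\label{pointwise}
Let $\rho$ be a strong limit cardinal of countable cofinality, possibly $\omega$, such that $2^\rho=\rho^+$. Then $Nag(C_p(K))\leq\rho^+<Nag(C(K))$ for some compact space $K$.
\end{thm}

Our main tool is Theorem \ref{transfer}, which uses a strong colouring to merge many graphs into one adequate family in the sense of Talagrand \cite{WKA}. Two points of a member of the family determine the graph it comes from. This feature is borrowed from the Reznichenko families of trees of \cite{AAM,High}, the closest earlier construction. Sections \ref{lind}--\ref{gen} produce one kind of space for each step in the chain of indices, and Section \ref{proofs} adds them together.

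\section{Cardinal numbers, colourings and ladders}\label{card}

Cardinals carry the discrete topology and powers carry the product topology. For distinct sequences $x,y$ of the same length, $\Delta(x,y)$ is the first coordinate at which they differ. We write $\cf([\rho]^{\leq\omega})$ for the cofinality of the family of countable subsets of $\rho$ under inclusion. For a space $Z$, let $mw(Z)$ be the least infinite $\rho$ such that $Z$ is a continuous image of a metric space of weight at most $\rho$. It does not increase on passing to subspaces.

\begin{defn}
Let $\kappa,\tau,\nu,\sigma$ be infinite cardinals.
\begin{enumerate}
\item As in \cite{Aviles}, $\mathbf{d}(\kappa)$ is the least size of a cover of $\kappa^\omega$ by compact sets. For $\tau\leq\mathbf{d}(\kappa)$, $\mathbf{b}_\kappa(\tau)$ is the least size of a subset of $\kappa^\omega$ which is not covered by fewer than $\tau$ compact subsets of $\kappa^\omega$.
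\item $\mathbf{m}(\nu)=mw(\{0,1\}^\nu)$. For $\sigma\leq\mathbf{m}(\nu)$, $\mathbf{n}_\nu(\sigma)$ is the least size of an infinite set $Z\subset\{0,1\}^\nu$ with $mw(Z)\geq\sigma$.
\end{enumerate}
\end{defn}

For infinite $Z$ we have $mw(Z)\leq|Z|$, with equality if $Z$ is discrete. Hence $\nu\leq\mathbf{m}(\nu)\leq 2^\nu$ and $\sigma\leq\mathbf{n}_\nu(\sigma)\leq2^\nu$, and $\mathbf{n}_\nu(\sigma)=\sigma$ for $\sigma\leq\nu$. Also $\tau\leq\mathbf{b}_\kappa(\tau)$.

\begin{prop}\label{values}
Let $\nu$ be an infinite cardinal.
\begin{enumerate}
\item If $\cf(\nu)=\omega$, then $\mathbf{m}(\nu)\leq2^{<\nu}$. In particular $\mathbf{m}(\omega)=\omega$.
\item If $\nu^\omega=\nu$, then $\mathbf{m}(\nu)=2^\nu$ and $\mathbf{n}_\nu(\sigma)=\sigma$ for all $\sigma\leq2^\nu$.
\item If $\nu,\rho>\omega$ and $\chi=\cf([\rho]^{\leq\omega})^+\leq2^\nu$, then $\rho<\mathbf{m}(\nu)$ and $\mathbf{n}_\nu(\rho^+)\leq\chi$.
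\end{enumerate}
\end{prop}

Proof: For (1), write $\{0,1\}^\nu$ as a countable product of smaller cubes and make each factor discrete.

For (2), the $G_\delta$-topology of $\{0,1\}^\nu$ is zero-dimensional of weight at most $\nu$, so this space embeds in $\{0,1\}^\nu$. Its convergent sequences are eventually constant. So continuous maps into it from metric spaces are locally constant, and $mw(Z)=|Z|$ for all its infinite subspaces.

For (3), a metric space of weight at most $\rho$ embeds in $\ell_2(\rho)$, so it is a union of fewer than $\chi$ separable subspaces. It suffices to find $Z\subset\{0,1\}^\nu$ of size $\chi$ which is not a union of fewer than $\chi$ subspaces with a countable network. If $\chi=\omega_2$, take $\omega_2$ pairwise eventually different functions in $\omega_1^{\omega_1}$, a space which embeds in $\{0,1\}^\nu$. The countable subsets of this $Z$ are relatively closed, so its separable subspaces are countable.

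If $\chi>\omega_2$, we use Shelah's theorem that the ideal $I[\chi]$ contains a stationary set of ordinals of cofinality $\omega_1$ \cite[Section 1]{Shelah}. That is, there are a stationary $S\subset\chi$, sets $a_\xi$ $(\xi<\chi)$ and strictly increasing cofinal maps $z_\alpha:\omega_1\To\alpha$ $(\alpha\in S)$ such that the range of each $z_\alpha|i$, $i<\omega_1$, is some $a_\xi$ with $\xi<\alpha$. Identify $\chi$ with a subset of $\{0,1\}^\nu$ and give $Z=\{z_\alpha:\alpha\in S\}$ the topology of $(\{0,1\}^\nu)^{\omega_1}$. Let $C\subset Z$ have a countable network. Then $C^2$ is hereditarily Lindel\"of, so the increasing open sets $\{(y,z)\in C^2:y|i\neq z|i\}$ stabilize. Thus $z\mapsto z|i$ is injective on $C$ for some $i<\omega_1$. By Fodor's lemma, $\{\alpha:z_\alpha\in C\}$ is not stationary.\qed\\

So if $\omega<\nu\leq\sigma<\omega_\omega$, the condition $\sigma\leq\mathbf{m}(\nu)$ just says that $\sigma\leq2^\nu$, and then $\mathbf{n}_\nu(\sigma)=\sigma$. Under GCH, parts (1) and (2) compute both functions everywhere.

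\begin{defn}\label{exc}
A regular uncountable cardinal $\theta$ is \emph{rectangular} if there is $c:[\theta]^2\To\theta$ such that, for all unbounded $A,B\subset\theta$, every value is taken at some pair $\alpha<\beta$ with $\alpha\in A$ and $\beta\in B$. A cardinal $\delta$ is \emph{exceptional} if either
\begin{enumerate}
\item it is the successor of a singular cardinal and is not rectangular, or
\item it is a limit cardinal and $\delta\leq\cf([\rho]^{\leq\omega})$ for some infinite $\rho<\cf(\delta)$.
\end{enumerate}
\end{defn}

The successor of every infinite regular cardinal is rectangular, by theorems of Shelah and Moore; Rinot and Todorcevic \cite{RT} give a uniform proof. For singular $\rho$, Rinot \cite{Rinot} proved that $\rho^+$ is rectangular as soon as $\rho^+\nrightarrow[\rho^+]^2_{\rho^+}$. This relation holds if $2^\rho=\rho^+$ \cite{EHR} or if $\rho^+$ has a nonreflecting stationary subset \cite{Tod}. Hence GCH excludes exceptional cardinals. So does the nonexistence of $0^\sharp$, since Jensen's covering lemma then gives $\square_\rho$ for all singular $\rho$ and $\cf([\rho]^{\leq\omega})\leq\rho^+$ for all $\rho$.

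\begin{lem}\label{room}
Suppose that $\delta$ is not exceptional. Let $\chi\leq\delta$ be either an infinite successor cardinal or of the form $\mathbf{n}_\nu(\rho^+)$ with $\nu\leq\rho<\mathbf{m}(\nu)$. Then there is a rectangular $\theta$ with $\chi\leq\theta\leq\delta$.
\end{lem}

Proof: If $\delta$ is a successor, take $\theta=\delta$. If $\delta$ is a limit and $\chi<\delta$, take $\theta=\chi^{++}$. Otherwise $\delta=\mathbf{n}_\nu(\rho^+)$ is a limit, and $\nu>\omega$ because $\nu<\mathbf{m}(\nu)$. A union of $\rho$ subspaces with $mw\leq\rho$ has $mw\leq\rho$, so $\cf(\delta)>\rho$. Proposition \ref{values}(3) and $\delta\leq2^\nu$ give $\delta\leq\cf([\rho]^{\leq\omega})^+$. This inequality is strict because $\delta$ is a limit. So $\delta$ is exceptional, a contradiction.\qed

\begin{lem}\label{transversal}
Let $c$ witness that $\theta$ is rectangular, let $d<\theta$, and let $W_n\subset\theta$ $(n<\omega)$ be unbounded. There are $\alpha_0<\alpha_1<\cdots$ with $\alpha_n\in W_n$ and $c\{\alpha_n,\alpha_m\}=d$ for all $n<m$.
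\end{lem}

Proof: For unbounded $W$ put $W(\alpha)=\{\beta\in W:\beta>\alpha,\ c\{\alpha,\beta\}=d\}$. We claim that $W(\alpha)$ is unbounded for all large enough $\alpha$. If not, choose recursively for $i<\theta$ an ordinal $\gamma_i$ above all previous choices with $W(\gamma_i)$ bounded, and then $\beta_i\in W$ above $\gamma_i$ and above all $W(\gamma_k)$, $k\leq i$. The colour $d$ is omitted on the pairs $\gamma_k<\beta_i$, which is impossible. Now pick $\alpha_0\in W_0$ such that all $W_n(\alpha_0)$, $n\geq1$, are unbounded, and repeat with these sets.\qed\\

Let $S_\chi$ be the set of ordinals below $\chi$ of cofinality $\omega$. For $\alpha\in S_\chi$ we fix a \emph{ladder} $\eta_\alpha\in\chi^\omega$, that is, a strictly increasing sequence with supremum $\alpha$. The use of ladders as points of a metric space goes back to Stone \cite{Stone}, and the next lemma is standard.

\begin{lem}\label{typical}
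Let $\chi$ be regular and uncountable, $S\subset S_\chi$ stationary, and $p:S\To M$ a map into a space of weight less than $\chi$. Call $\alpha\in S$ \emph{typical} if
$$\{\alpha'\in S:\eta_{\alpha'}|n=\eta_\alpha|n,\ p(\alpha')\in V\}$$
is stationary for every $n$ and every neighbourhood $V$ of $p(\alpha)$. Then the points of $S$ which are not typical form a nonstationary set.
\end{lem}

Proof: Otherwise stationarily many of them have the same witness $n$ and the same basic witness $V$. By Fodor's lemma, stationarily many of these have the same $\eta_\alpha|n$. This contradicts the choice of the witnesses.\qed

\section{The indices of spans and sums}\label{sums}

An \emph{usco} $\phi$ from $M$ into $Y$ assigns to each $m\in M$ a compact, possibly empty, set $\phi(m)\subset Y$, so that $\{m:\phi(m)\subset U\}$ is open for every open $U$. It is \emph{onto} if its values cover $Y$. Uscos send compact sets to compact sets. If a net $m_i$ converges to $m$ and $y_i\in\phi(m_i)$, then $(y_i)$ has a cluster point in $\phi(m)$.

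We recall two facts from \cite[Sections 2 and 3]{Aviles}. Every nonempty complete metric space of weight at most $\rho$ is a continuous image of $\rho^\omega$. In the definition of $CG(X)$, the union can be taken norm dense. The next lemma is Talagrand's argument \cite{WKA}, cf. \cite{CMO}.

\begin{lem}\label{span}
Suppose that there is an usco from a space $M$ of weight at most $\rho$ onto a linearly dense subset of $X$. Then $Nag(X)\leq\rho$ if $M$ is completely regular, $\ell\Sigma(X)\leq\rho$ if $M$ is metric, and $\ell K(X)\leq\rho$ if $M$ is complete metric.
\end{lem}

Proof: Taking rational linear combinations, we get an usco $\psi$ onto a norm dense subset of $X$, defined on a countable topological sum $N$ of finite powers of $M$. For $z\in N^\omega$ put
$$\Psi(z)=\bigcap_{k<\omega}\left(\psi(z_k)+2^{-k}B_{X^{**}}\right).$$
This is an intersection of uscos into the Hausdorff space $(X^{**},w^*)$, so it is an usco. Its values cover $X$, and they consist of points at distance zero from $X$.\qed

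\begin{prop}\label{necessary}
Let $X$ be as in Theorem \ref{main}(2), with $dens(X)=\delta$. Then condition (1) holds in both Theorem \ref{main} and Theorem \ref{density}.
\end{prop}

Proof: The relations $\tau\leq\mathbf{d}(\kappa)$ and $\delta\geq\mathbf{b}_\kappa(\tau)$ are part of \cite[Theorem 4]{Aviles}. A metric space of weight $\sigma$ has at most $\sigma^\omega$ points, so $\tau\leq\sigma^\omega$. A completely regular space of weight at most $\nu$ embeds in $[0,1]^\nu$, so it is a continuous image of a subspace of $\{0,1\}^\nu$. Hence there is an usco from some $Z\subset\{0,1\}^\nu$ with $|Z|\leq\delta$ onto a dense subset of $X$. By Lemma \ref{span}, $\sigma\leq mw(Z)$. Therefore $\sigma\leq\mathbf{m}(\nu)$ and $\delta\geq\mathbf{n}_\nu(\sigma)$.\qed

\begin{lem}\label{sum}
Let $X$ be the $c_0$-sum of Banach spaces $X_i$, $i\in I$. If one of the indices $CG$, $SCG$, $\ell K$ is at most $\rho$ on every $X_i$, then it is at most $\rho$ on $X$. The same holds for $\ell\Sigma$ if $|I|\leq\rho^\omega$, and for $Nag$ if $|I|\leq2^\rho$.
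\end{lem}

Proof: Every weak neighbourhood of $0$ contains all but finitely many of the balls $B_{X_i}$. So $\{0\}\cup\bigcup_iK_i$ is weakly compact whenever the sets $K_i\subset B_{X_i}$ are. This settles $CG$, and hence $SCG$.

Suppose now that $\phi_i$ is an usco from $M_i$ onto $B_{X_i}$, and that all the $M_i$ are closed subsets of one space $M$. Extend $\phi_i$ by empty values. By the same observation, $m\mapsto\{0\}\cup\bigcup_i\phi_i(m)$ is an usco, and Lemma \ref{span} applies. For $\ell K$ take $M_i=M=\rho^\omega$. For $\ell\Sigma$, embed each $M_i$ in $\ell_2(\rho)$, choose distinct points $r_i\in\rho^\omega$, and let $M=\bigcup_i\{r_i\}\times M_i\subset\rho^\omega\times\ell_2(\rho)$. For $Nag$ do the same in $\{0,1\}^\rho\times[0,1]^\rho$.\qed\\

Conversely, each index of $X$ is at least the same index of $X_i$, because $X_i$ is a continuous linear image of $X$.

\section{Adequate families built from graphs}\label{adequate}

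By a \emph{basis} of $X$ we mean a normalized $1$-unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$. Its \emph{level sets} are the sets $\{\gamma:|x^*(e_\gamma)|>\varepsilon\}$ with $\|x^*\|\leq1$ and $\varepsilon>0$. Adapting the terminology of \cite{High}, a map $q:\Gamma\To M$ into a completely regular space is \emph{determining} if, for each level set $E$, every point of $M$ has a neighbourhood $V$ such that $E\cap q^{-1}(V)$ is finite.

\begin{lem}\label{upper}
If there is a determining map $q:\Gamma\To M$, where $M$ has weight at most $\rho$, then the conclusions of Lemma \ref{span} hold.
\end{lem}

Proof: Put $\phi(m)=\{0\}\cup\{e_\gamma:q(\gamma)=m\}$. If $U$ is a weak neighbourhood of $0$, the set $E=\{\gamma:e_\gamma\notin U\}$ is covered by finitely many level sets. So each $m$ has a neighbourhood $V$ with $E\cap q^{-1}(V)$ finite. This shows that $\phi(m)$ is compact. If $\phi(m)\subset U$, we remove finitely many points other than $m$ from $V$ and get $\phi(V)\subset U$. So $\phi$ is an usco.\qed\\

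A map $f$ \emph{converges along} a countably infinite set $C=\{t_n:n<\omega\}$, enumerated without repetitions, if the sequence $f(t_n)$ converges. A countably infinite $C\subset\Gamma$ is an \emph{$\ell_1$-set} if $(e_\gamma)_{\gamma\in C}$ is equivalent to the usual basis of $\ell_1$. It is an \emph{isometric} $\ell_1$-set if the equivalence is isometric. Part (2) below extends an observation of Johnson, see \cite{Ros}.

\begin{lem}\label{lower}
Let $X$ have a basis indexed by $\Gamma$.
\begin{enumerate}
\item If every map $\Gamma\To M$ converges along some $\ell_1$-set, there is no usco from $M$ onto $X$.
\item If every map $\Gamma\To\rho$ is constant on some $\ell_1$-set, then $CG(X)>\rho$.
\item If every map $\Gamma\To\rho$ is constant on some isometric $\ell_1$-set, then $SCG(X)>\rho$.
\end{enumerate}
\end{lem}

Proof: (1) Given an usco $\phi$ onto $X$, choose $f(\gamma)$ with $e_\gamma\in\phi(f(\gamma))$. If $f$ converges along $C$, then $\{e_\gamma:\gamma\in C\}$ is relatively weakly compact, so $C$ is not an $\ell_1$-set.

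For (2) and (3), let $X\subset W$ and let $K_i\subset W$ $(i<\rho)$ be weakly compact with norm dense union. Choose $f(\gamma)<\rho$ and $x_\gamma\in K_{f(\gamma)}$ with $\|x_\gamma-e_\gamma\|<1/2$. Suppose that $f=i$ on an $\ell_1$-set $C$. If $C$ is isometric, then $(x_\gamma)_{\gamma\in C}$ is equivalent to the basis of $\ell_1$ and lies in $K_i$, which is impossible. If $W=X$, the coordinate projection onto $C$ maps $K_i$ to a norm compact set, by Schur's theorem. This is also impossible, since the $\gamma$-th coordinate of $x_\gamma$ exceeds $1/2$ for all $\gamma\in C$.\qed\\

A family $\A$ of subsets of $\Gamma$ is \emph{adequate} if it contains the singletons, and a set belongs to $\A$ exactly when all its finite subsets do. Let $X_\A$ be the completion of $c_{00}(\Gamma)$ under
$$\|a\|_\A=\sup_{A\in\A}\sum_{\gamma\in A}|a_\gamma|.$$
Such spaces are studied in \cite{AM}, and in \cite{BMR} also for families defined by colourings. The unit vectors form a basis, and the countably infinite members of $\A$ are isometric $\ell_1$-sets. If $E$ is a level set with constant $\varepsilon$, then
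\begin{equation}\label{proportion}
\max_{A\in\A}|A\cap F|=\Big\|\sum_{\gamma\in F}e_\gamma\Big\|_\A\geq\varepsilon|F|\quad\text{for all finite }F\subset E.
\end{equation}
Call a subset of $\Gamma$ \emph{thin} if it meets every member of $\A$ in at most one point. A thin set spans a space $c_0(I)$. So $CG(X_\A)\leq\rho$ if $\Gamma$ is a union of $\rho$ thin sets.

\begin{thm}\label{transfer}
Let $\rho$ be infinite and $\theta>\rho$ rectangular. Let $(G_d)_{d\in D}$ be graphs on a set $T$, where $1\leq|T|,|D|\leq\theta$. There are a set $\Gamma$ of size $\theta$, an adequate family $\A$ on $\Gamma$ and a map $\pi:\Gamma\To T$ with the following properties.
\begin{enumerate}
\item $\Gamma$ is a union of $\rho^+$ thin sets.
\item For every level set $E$ of $X_\A$ there is a finite $D_E\subset D$ such that each infinite subset of $E$ contains an infinite set which $\pi$ maps injectively onto a clique of some $G_d$, $d\in D_E$.
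\item Let $M$ be a metric space of weight at most $\rho$. If every map $T\To M$ converges along a clique of some $G_d$, then every map $\Gamma\To M$ converges along a member of $\A$.
\end{enumerate}
\end{thm}

Proof: Assume that $D\subset\theta$, and let $c$ witness that $\theta$ is rectangular. Put $\Gamma=T\times\rho^+\times\theta$ and let $\pi$ be the first projection. A pair $\{(t,\xi,\alpha),(t',\xi',\alpha')\}$ has \emph{label} $d\in D$ if
$$\{t,t'\}\text{ is an edge of }G_d,\qquad \xi\neq\xi',\qquad\alpha\neq\alpha',\qquad c\{\alpha,\alpha'\}=d.$$
A pair has at most one label. Let $\A$ consist of the sets all of whose pairs have one common label. A set is in $\A$ exactly when its subsets with at most three points are, so $\A$ is adequate. The sets $T\times\{\xi\}\times\theta$ are thin, which gives (1).

Let $E$ be a level set with constant $\varepsilon$. By Ramsey's theorem, each infinite subset of $E$ has an infinite subset whose triples are all in $\A$ or all outside $\A$. The second case contradicts (\ref{proportion}). So each infinite subset of $E$ contains an infinite member of $\A$. Let $D_E$ be the set of labels of the infinite members contained in $E$. Given $k$ such members with different labels, choose in them disjoint sets $F_1,\ldots,F_k$ of size $k$. Any $A\in\A$ meets at most one $F_i$ in more than one point, so it has at most $2k$ points in their union. By (\ref{proportion}), $\varepsilon k^2\leq2k$. Thus $D_E$ is finite, and (2) follows.

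For (3), let $f:\Gamma\To M$. Since $\theta$ is regular and exceeds the weight of $M$, for each $(t,\xi)$ there is a point $g(t,\xi)\in M$ every neighbourhood of which contains $f(t,\xi,\alpha)$ for unboundedly many $\alpha$. Likewise, for each $t$ there is a point $p(t)$ every neighbourhood of which contains $g(t,\xi)$ for infinitely many $\xi$. By hypothesis, $p$ converges along a clique $\{t_n:n<\omega\}$ of some $G_d$. Let $V_n$ be the open ball of radius $2^{-n}$ around $p(t_n)$, and choose distinct $\xi_n$ with $g(t_n,\xi_n)\in V_n$. The sets $W_n=\{\alpha:f(t_n,\xi_n,\alpha)\in V_n\}$ are unbounded. Take $\alpha_n\in W_n$ as in Lemma \ref{transversal}. Then $\{(t_n,\xi_n,\alpha_n):n<\omega\}$ belongs to $\A$, and $f$ converges along it.\qed\\

The next lemma lets us replace a metric topology of large weight by a coarser topology of small weight.

\begin{lem}\label{coarser}
In Theorem \ref{transfer}, suppose that an injective map $j:T\To\chi^\omega$ converges along every countably infinite clique of every $G_d$. Let $\iota$ be a continuous injection of $\chi^\omega$ into a Hausdorff space, $E$ a level set and $E'\subset E$. Then $\pi$ is finite-to-one on $E$, the closure of $j\pi(E)$ is compact, and every accumulation point of $\iota j\pi(E')$ is the limit of $\iota j$ along a clique $C\subset\pi(E')$ of some $G_d$, $d\in D_E$.
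\end{lem}

Proof: By property (2), $\pi$ is not constant on any infinite subset of $E$, and every sequence in $j\pi(E)$ has a convergent subsequence. So the closure of $j\pi(E)$ is compact and metrizable, and $\iota$ maps it homeomorphically onto a closed set. An accumulation point of $\iota j\pi(E')$ is therefore the limit of $\iota j\pi$ along a countably infinite subset of $E'$. Apply (2) to this subset.\qed

\section{Weakly Lindel\"of spaces of prescribed Nagami index}\label{lind}

Let $\lambda$ be infinite. A set $H\subset X$ is \emph{$\lambda$-good} if every sequence in $H$ of length $\lambda^+$ has a cofinal subsequence which converges weakly in $X$. Finite unions of $\lambda$-good sets are $\lambda$-good. Sets of size at most $\lambda$ are $\lambda$-good. So is any set on which each functional has countable support, because an injective $\lambda^+$-sequence in it is weakly null.

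\begin{lem}\label{good}
If $X$ has a linearly dense $\lambda$-good subset, then $\ell(X)\leq\lambda$.
\end{lem}

Proof: By Baturov's theorem \cite{Bat}, the Lindel\"of number of a subspace of $C_p(K)$, $K$ compact, equals its extent. This applies to $X$ in the weak topology. So it suffices to find an accumulation point for any distinct vectors $x_i$, $i<\lambda^+$.

The rational span $H$ of a $\lambda$-good set is $\lambda$-good: fix the coefficients on a cofinal set and pass to subsequences finitely many times. Choose $y_i^k\in H$ with $\|x_i-y_i^k\|\leq2^{-k}$, and cofinal sets $I_0\supset I_1\supset\cdots$ such that $(y^k_i)_{i\in I_k}$ converges weakly to some $y^k$. Then $\|y^k-y^l\|\leq2^{-k}+2^{-l}$, so $y^k$ converges in norm to some $y$. Given a weak neighbourhood $U$ of $y$, for large $k$ we have $x_i\in U$ for all large $i\in I_k$.\qed\\

We now use the ladder space of Pol \cite{Pol}, with $\nu$ in place of $\omega_1$. For $\alpha\in S_\nu$ let $u_\alpha$ be the characteristic function of the range of $\eta_\alpha$. Let $P_\nu$ be the closed span in $\ell_\infty(\nu)$ of the unit vectors and the $u_\alpha$.

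\begin{prop}\label{pol}
$Nag(P_\nu)=dens(P_\nu)=\nu$, and the above generators form a $\lambda$-good set for every infinite $\lambda$.
\end{prop}

Proof: Characteristic functions of disjoint nonempty sets are equivalent to the basis of a space $c_0(I)$, so they are weakly null. In particular the unit vectors form a $\lambda$-good set. Consider $(u_{\alpha_i})_{i<\lambda^+}$. Unless it has a constant cofinal subsequence, we may assume that the $\alpha_i$ increase strictly, with supremum $\beta$. As $\cf(\beta)>\omega$, for some $k$ the ordinals $\eta_{\alpha_i}(k)$ are unbounded in $\beta$. After passing to a cofinal subsequence, $\eta_{\alpha_l}(k)>\alpha_i$ whenever $i<l$. Then $u_{\alpha_i}$ is the sum of $k$ unit vectors and a characteristic function $v_i$, and the $v_i$ have disjoint supports. So a further cofinal subsequence converges weakly.

Clearly $dens(P_\nu)=\nu$. Suppose that $\phi$ is an usco onto $P_\nu$ from a space of weight at most $\rho$, where $\omega\leq\rho<\nu$. For $\alpha\in S_{\rho^+}$ choose $p(\alpha)$ with $u_\alpha\in\phi(p(\alpha))$, and let $\alpha$ be typical in the sense of Lemma \ref{typical}. There is a net of ordinals $\beta_i\neq\alpha$ with $\eta_{\beta_i}\to\eta_\alpha$ and $p(\beta_i)\to p(\alpha)$. Hence $(u_{\beta_i})$ has a weak cluster point $x\in P_\nu$, and $x(\eta_\alpha(k))=1$ for all $k$. But $y\mapsto\lim_ky(\eta_\alpha(k))$ is a bounded functional on $P_\nu$ which vanishes at every $u_\beta$ with $\beta\neq\alpha$. So it vanishes at $x$, a contradiction.\qed

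\section{The relation between the $\mathcal{K}$-determinacy and $\mathcal{K}$-analyticity indices}\label{det}

Let $\chi$ be regular and uncountable, and split $S_\chi$ into two stationary sets $S$ and $S'$. For $\beta\in S'$ and $\alpha\in S$ with $\alpha>\beta$, let $s_\beta(\alpha)$ be the finite sequence of the terms of $\eta_\alpha$ below $\beta$. Let $h_\beta(\alpha)$ be the least $n$ such that all these terms are below $\eta_\beta(n)$. Define a graph $G_\beta$ on $S$ by joining $\alpha,\alpha'>\beta$ when
\begin{itemize}
\item[(G.1)] one of $s_\beta(\alpha)$, $s_\beta(\alpha')$ is an initial segment of the other, and
\item[(G.2)] $h_\beta(\alpha)\neq h_\beta(\alpha')$.
\end{itemize}

\begin{lem}\label{graphs}
The graphs $G_\beta$, $\beta\in S'$, have the following properties.
\begin{enumerate}
\item Along every infinite clique, $\alpha\mapsto\eta_\alpha$ converges to a point of $\chi^\omega$ outside $\{\eta_\alpha:\alpha\in S\}$.
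\item Every map $p$ from $S$ into a complete metric space of weight less than $\chi$ converges along a clique of some $G_\beta$.
\end{enumerate}
\end{lem}

Proof: (1) On an infinite clique of $G_\beta$ the function $h_\beta$ is injective, and the sequences $s_\beta(\alpha)$ form an infinite chain. The union of this chain is the required limit. Its supremum is $\beta$, which is not in $S$.

(2) We may assume that $p$ takes values in $\rho^\omega$ with $\rho<\chi$. Call a pair $(s,u)$ of finite sequences \emph{large} if it equals $(\eta_\alpha|n,p(\alpha)|n)$ for some $n$ and some typical $\alpha$. By Lemma \ref{typical}, it then arises from unboundedly many typical $\alpha$. So for every large $(s,u)$ and every $\zeta<\chi$ we can fix a large extension $(s',u')$ such that $s'$ has a term above $\zeta$. Consider the ordinals $\beta$ such that $s'\in\beta^{<\omega}$ whenever $s\in\beta^{<\omega}$ and $\zeta<\beta$. As $\rho<\chi$, they include a closed unbounded set. Fix such a $\beta$ in $S'$.

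Start with any typical $\alpha_0>\beta$. Given a typical $\alpha_k>\beta$, let $n_k$ be the length of $s_\beta(\alpha_k)$. Take the fixed extension of $(\eta_{\alpha_k}|n_k,p(\alpha_k)|n_k)$ for $\zeta=\eta_\beta(h_\beta(\alpha_k))$, and choose a typical $\alpha_{k+1}>\beta$ from which this extension arises. Then $s_\beta(\alpha_{k+1})$ properly extends $s_\beta(\alpha_k)$, $h_\beta(\alpha_{k+1})>h_\beta(\alpha_k)$, and $p(\alpha_{k+1})|n_k=p(\alpha_k)|n_k$. So the $\alpha_k$ form a clique along which $p$ converges.\qed

\begin{prop}\label{ladderfamily}
Let $\omega\leq\rho<\chi\leq\theta$, with $\chi$ regular and $\theta$ rectangular. There is an adequate family $\A$ on a set $\Gamma$ of size $\theta$ such that:
\begin{enumerate}
\item $\Gamma$ is a union of $\rho^+$ thin sets, and the level sets of $X_\A$ are countable.
\item If $\chi\leq2^\nu$, there is a determining map into a completely regular space of weight at most $\nu$. If $\chi\leq\sigma^\omega$, there is one into a metric space of weight at most $\sigma$.
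\item Every map $\Gamma\To\rho$ is constant on an infinite member of $\A$, and $\ell K(X_\A)=CG(X_\A)=\rho^+$.
\item If $\chi>\rho^\omega$, then $\ell\Sigma(X_\A)=\rho^+$.
\end{enumerate}
\end{prop}

Proof: Apply Theorem \ref{transfer} to the graphs $G_\beta$ on $T=S$, and put $j(\alpha)=\eta_\alpha$. Let $E$ be a level set and $\iota$ a continuous injection of $\chi^\omega$ into a completely regular space. By Lemmas \ref{coarser} and \ref{graphs}(1), $\pi$ is finite-to-one on $E$ and $\iota j\pi(E)$ has no accumulation point in $\iota j(S)$. Therefore $\iota j\pi:\Gamma\To\iota j(S)$ is determining.

When $\iota$ is the identity, this shows that $j\pi(E)$ is a discrete subspace of a compact metric space. So $E$ is countable, and (1) holds. An injection of $\chi$ into $\{0,1\}^\nu$ or $\sigma^\omega$, applied to each coordinate, gives a continuous injection $\iota$ of $\chi^\omega$ into $(\{0,1\}^\nu)^\omega$ or $(\sigma^\omega)^\omega$. This proves (2).

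By Lemma \ref{graphs}(2) and Theorem \ref{transfer}(3), every map from $\Gamma$ into a complete metric space of weight at most $\rho$ converges along a member of $\A$. The discrete space $\rho$ is one such space. With Lemma \ref{lower}(1) this gives (3).

Finally, let $\chi>\rho^\omega$ and let $M$ be any metric space of weight at most $\rho$. Then $|M|<\chi$. Applying Lemma \ref{graphs}(2) to $M$ with the discrete metric, we see that every map $S\To M$ is constant on an infinite clique. Theorem \ref{transfer}(3), for the original metric, and Lemma \ref{lower}(1) give (4).\qed

\section{The relation between the Nagami and $\mathcal{K}$-determinacy indices}\label{nag}

\begin{prop}\label{nagami}
Let $\nu\leq\rho<\mathbf{m}(\nu)$, and let $\theta\geq\mathbf{n}_\nu(\rho^+)$ be rectangular. There is an adequate family $\A$ on a set of size $\theta$ such that $X_\A$ has countable level sets, $Nag(X_\A)\leq\nu$ and $\ell\Sigma(X_\A)=CG(X_\A)=\rho^+$.
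\end{prop}

Proof: If $\mathbf{n}_\nu(\rho^+)>\rho^\omega$, use Proposition \ref{ladderfamily} with $\chi=(\rho^\omega)^+$, which is at most $\min(\theta,2^\nu)$.

Otherwise there are $Z\subset\{0,1\}^\nu$ with $|Z|\leq\theta$ and $mw(Z)>\rho$, and an injection $j:Z\To\rho^\omega$. For $z\in Z$ and $\xi<\nu$ define a graph $G_{z,\xi}$ on $Z$ by joining $t$ and $t'$ when
$$t(\xi)=t'(\xi)\neq z(\xi)\quad\text{and}\quad\Delta(j(t),j(z))\neq\Delta(j(t'),j(z)).$$
Along each of its infinite cliques, $j$ converges to $j(z)$. Apply Theorem \ref{transfer} to these graphs. Then $CG(X_\A)\leq\rho^+$. If $E$ is a level set, Lemma \ref{coarser} shows that $j\pi(E)$ is relatively compact with finitely many accumulation points. Hence $E$ is countable.

Since $\rho\leq2^\nu$, there is a continuous injection $\iota:\rho^\omega\To(\{0,1\}^\nu)^\omega$. The space
$$N=\{(t,\iota j(t)):t\in Z\}\subset\{0,1\}^\nu\times(\{0,1\}^\nu)^\omega$$
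has weight at most $\nu$. We check that $\gamma\mapsto(\pi(\gamma),\iota j\pi(\gamma))\in N$ is determining. Fix a level set $E$ and $t\in Z$. Let $F\subset\nu$ be the finite set of second coordinates of the elements of $D_E$, and let $E'=\{\gamma\in E:\pi(\gamma)|F=t|F\}$. As $\pi$ is finite-to-one on $E$, it suffices to see that $\iota j(t)$ is not an accumulation point of $\iota j\pi(E')$. If it were, Lemma \ref{coarser} would give an infinite clique $C\subset\pi(E')$ of some $G_{z,\xi}$ with $\xi\in F$ and $\iota j(z)=\iota j(t)$. Then $z=t$, so the elements of $C$ differ from $t$ at $\xi$, contrary to the definition of $E'$. Thus $Nag(X_\A)\leq\nu$.

Now let $p:Z\To M$, where $M$ is metric of weight at most $\rho$. The subspace $\{(j(t),p(t)):t\in Z\}$ of $\rho^\omega\times M$ is also metric of weight at most $\rho$. Since $mw(Z)>\rho$, the map $(j(t),p(t))\mapsto t$ is not continuous. So there are $z,t_n\in Z$ and $\xi<\nu$ with $j(t_n)\to j(z)$, $p(t_n)\to p(z)$ and $t_n(\xi)\neq z(\xi)$ for all $n$. A subsequence of $(t_n)$ is an infinite clique of $G_{z,\xi}$, and $p$ converges along it. By Theorem \ref{transfer}(3) and Lemma \ref{lower}(1), $\ell\Sigma(X_\A)>\rho$.\qed

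\section{The compact generation index of a space and of its superspaces}\label{gen}

We now combine a given adequate family with Talagrand's family on $\kappa^\omega$ \cite{WKA}, and with its weighted variant due to Argyros \cite[Section 1.6]{Fabian}. These two examples also underlie \cite[Sections 6 and 7]{Aviles}. The given family serves to keep the lower indices small.

\begin{prop}\label{product}
Let $\omega\leq\kappa\leq\rho$, and let $Q\subset\kappa^\omega$ be a set not covered by $\rho$ compact subsets of $\kappa^\omega$. Let $\A$ be an adequate family on $\Gamma$ such that
\begin{itemize}
\item[(A.1)] $\Gamma$ is a union of $\rho^+$ thin sets, and the level sets of $X_\A$ are countable;
\item[(A.2)] every map $\Gamma\To\rho$ is constant on an infinite member of $\A$.
\end{itemize}
Then there are spaces $Y$ and $Y'$, with bases indexed by $\Gamma\times Q$ and countable level sets, such that
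$$\ell K(Y)\leq\kappa,\quad SCG(Y)=CG(Y)=\rho^+,\qquad SCG(Y')\leq\kappa,\quad CG(Y')=\rho^+.$$
Any determining map for $X_\A$, composed with the first projection, is determining for $Y$ and for $Y'$.
\end{prop}

Proof: Let $\B_n$ consist of the sets $B\subset\Gamma\times Q$ such that both projections are injective on $B$, the first projection of $B$ is in $\A$, and $\Delta(x,y)=n$ for all distinct $x,y$ in the second projection. The families $\B_n$ and $\B=\bigcup_n\B_n$ are adequate. Let $Y=X_\B$, and let $Y'$ be the completion of $c_{00}(\Gamma\times Q)$ under $\|a\|'=\sup_n2^{-n}\|a\|_{\B_n}$. Since $\|a\|'\leq\|a\|_\B$, the level sets of $Y'$ are level sets of $Y$.

Take $y^*\in B_{Y^*}$ and put $w(\gamma)=\sum_{x\in Q}|y^*(e_{(\gamma,x)})|$. For $a\in c_{00}(\Gamma)$ and finite $F\subset\Gamma\times Q$,
$$\sum_{(\gamma,x)\in F}|a_\gamma|\,|y^*(e_{(\gamma,x)})|\leq\Big\|\sum_{(\gamma,x)\in F}a_\gamma e_{(\gamma,x)}\Big\|_\B\leq\|a\|_\A.$$
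So $w$ defines a functional of norm at most one on $X_\A$. It follows that the first projection maps each level set of $Y$ finite-to-one into a level set of $X_\A$. This proves the assertions on countability and on determining maps.

If $\Gamma_0\subset\Gamma$ is thin, then $\Gamma_0\times Q$ spans a space $c_0(I)$ both in $Y$ and in $Y'$. Hence $CG(Y),CG(Y')\leq\rho^+$. The sets $\{(\gamma,x):x|(n+1)=s\}$, $s\in\kappa^{n+1}$, are thin for $\B_n$, so $CG(X_{\B_n})\leq\kappa$. The map $a\mapsto(2^{-n}a)_n$ embeds $Y'$ isometrically in the $c_0$-sum of the spaces $X_{\B_n}$. Thus $SCG(Y')\leq\kappa$.

The second projection, as a map into $\kappa^\omega$, is determining for $Y$. Otherwise it converges to some $x\in\kappa^\omega$ along an infinite subset $C$ of a level set. Shrinking $C$, we may assume that the second coordinates all equal $x$, or that they split from $x$ at pairwise different places. In both cases each member of $\B$ has at most two points in $C$, contrary to (\ref{proportion}). So $\ell K(Y)\leq\kappa$.

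Finally, let $f:\Gamma\times Q\To\rho$. For each $\gamma$ there is $i(\gamma)<\rho$ such that $Q_\gamma=\{x:f(\gamma,x)=i(\gamma)\}$ is not relatively compact in $\kappa^\omega$. Hence there is a finite sequence $s(\gamma)$ such that the elements of $Q_\gamma$ extending it take infinitely many values at the next coordinate. By (A.2), the pair $(i(\gamma),s(\gamma))$ has a constant value $(i,s)$ on an infinite member $\{\gamma_k:k<\omega\}$ of $\A$. Let $n$ be the length of $s$, and choose $x_k\in Q_{\gamma_k}$ extending $s$ with distinct values $x_k(n)$. Then $f$ is constant on $\{(\gamma_k,x_k):k<\omega\}\in\B_n$. This is an isometric $\ell_1$-set for $Y$ and an $\ell_1$-set for $Y'$. By Lemma \ref{lower}, $SCG(Y)>\rho$ and $CG(Y')>\rho$.\qed\\

If no determining map is required, we can do without the colouring. The following family is a variant of the one in \cite[Section 5]{Aviles}.

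\begin{lem}\label{binary}
For every infinite $\rho$ there is an adequate family on $\Gamma=S_{\rho^+}$ which satisfies (A.1) and (A.2).
\end{lem}

Proof: Put $A\in\A$ if each node of the tree $\{\eta_\alpha|n:\alpha\in A,\ n<\omega\}$ has at most two immediate successors. Singletons are thin. A member of $\A$ produces at most $2^n$ nodes of length $n$. So, by (\ref{proportion}), a level set $E$ produces only finitely many nodes of each length. Thus $E$ lies in the closure of a countable set of ordinals, and it is countable.

Given $p:\Gamma\To\rho$, let $\alpha$ be typical. Choose $\alpha_k\neq\alpha$ with $p(\alpha_k)=p(\alpha)$ and $\Delta(\eta_{\alpha_k},\eta_\alpha)$ strictly increasing. Then $\{\alpha_k:k<\omega\}\in\A$.\qed

\section{Spaces with all indices prescribed}\label{proofs}

Proof of Theorem \ref{density}: By Proposition \ref{necessary}, (2) implies (1). Assume (1), and note that $\tau\leq\delta$ and $\tau\leq\sigma^\omega\leq2^\nu$. For each cardinal $\rho$ with $\nu\leq\rho<\tau$ we choose a space $X_\rho$ of density at most $\delta$, which has a basis with countable level sets and satisfies the corresponding line below.
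$$\begin{array}{l|l|l}
\text{range of }\rho&\text{upper bounds}&\text{equal to }\rho^+\\ \hline
\nu\leq\rho<\sigma&Nag\leq\nu&\ell\Sigma,\ CG\\
\sigma\leq\rho<\kappa&Nag\leq\nu,\ \ell\Sigma\leq\sigma&\ell K,\ CG\\
\kappa\leq\rho<\mu&Nag\leq\nu,\ \ell\Sigma\leq\sigma,\ \ell K\leq\kappa&SCG,\ CG\\
\mu\leq\rho<\tau&Nag\leq\nu,\ \ell\Sigma\leq\sigma,\ SCG\leq\kappa&CG
\end{array}$$
Fix $Q\subset\kappa^\omega$ of size $\mathbf{b}_\kappa(\tau)$ which is not covered by fewer than $\tau$ compact sets.

Suppose first that $\delta$ is not exceptional. In the first line $\mathbf{n}_\nu(\rho^+)\leq\mathbf{n}_\nu(\sigma)\leq\delta$, so Lemma \ref{room} and Proposition \ref{nagami} give $X_\rho$. In the other lines, Lemma \ref{room} gives a rectangular $\theta$ with $\rho^+\leq\theta\leq\delta$. Take $\A$ from Proposition \ref{ladderfamily} with $\chi=\rho^+$. Since $\chi\leq\sigma^\omega\leq2^\nu$, it has determining maps of both kinds. Let $X_\rho=X_\A$ in the second line. In the third and fourth lines let $X_\rho$ be, respectively, the space $Y$ and the space $Y'$ of Proposition \ref{product}. Lemma \ref{upper} gives the bounds on $Nag$ and $\ell\Sigma$.

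Suppose instead that $\nu=\kappa$. Then only the last two lines occur, and their bounds on $Nag$ and $\ell\Sigma$ follow from $\ell K\leq\kappa$. So we apply Proposition \ref{product} to the family of Lemma \ref{binary}.

Let $X$ be the $c_0$-sum of $\ell_1(\lambda)$, $P_\nu$, $c_0(\delta)$ and all the $X_\rho$. There are at most $\tau$ summands, so $dens(X)=\delta$. On each summand the indices $Nag$, $\ell\Sigma$, $\ell K$, $SCG$, $CG$ are at most $\nu,\sigma,\kappa,\mu,\tau$ respectively. By Lemma \ref{sum} the same holds for $X$.

The summand $P_\nu$ gives $Nag(X)=\nu$. Hence $\ell\Sigma(X)\geq\nu$, and the first line gives $\ell\Sigma(X)>\rho$ whenever $\nu\leq\rho<\sigma$. So $\ell\Sigma(X)=\sigma$. In the same way, the other lines give in turn $\ell K(X)=\kappa$, $SCG(X)=\mu$ and $CG(X)=\tau$.

The basis of $\ell_1(\lambda)$ is weakly closed and discrete, so $\ell(X)\geq\lambda$. This basis is $\lambda$-good, and so is the set of generators of $P_\nu$. The union of the bases of the remaining summands is $\lambda$-good too, because every functional has countable support on it. By Lemma \ref{good}, $\ell(X)=\lambda$.\qed\\

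Proof of Theorem \ref{main}: One implication is in Proposition \ref{necessary}. For the other, apply Theorem \ref{density} with $\delta=\max(\mathbf{b}_\kappa(\tau),\mathbf{n}_\nu(\sigma))^{++}$, which is not exceptional.\qed

\section{Remarks on the pointwise topology}

The index $\ell\Sigma$ takes the same value on $C(K)$ and on $C_p(K)$ \cite{CMO}. To separate the two Nagami indices we use closed sets of large measure which avoid more and more points. This is a familiar way of constructing Corson compacta with nonseparable measures under CH, cf. \cite{AMN,BMR}.\\

Proof of Theorem \ref{pointwise}: Let $\nu=\rho^+$ and let $\Omega=\{0,1\}^\rho$ carry the usual product measure. If $H\subset\Omega$ and $2^{|H|}<\rho$, then infinitely many coordinate functions agree on $H$, so $H$ lies in a closed null set. Every subset of $\Omega$ of size at most $\rho$ is a countable union of such sets $H$. Write $\Omega=\{w_i:i<\nu\}$, and choose closed sets $F_i\subset\Omega$ of measure at least $1/2$ with $w_l\notin F_i$ for $l<i$.

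Give $\Gamma=\{0,1\}^\nu$ the topology generated by the cylinders $\{y:y|i=x|i\}$, $i<\nu$. Its weight is at most $2^\rho=\nu$. Let $\A$ consist of the sets $A\subset\Gamma$ for which the sets $F_{\Delta(x,y)}$, with $x,y\in A$ distinct, have a common point. By compactness $\A$ is adequate. Let $K\subset\{0,1\}^\Gamma$ be the compact space of characteristic functions of its members, and let $f_x\in C(K)$, $x\in\Gamma$, be the coordinate functions.

If $w_l$ is a common point for $A$, then $\Delta(x,y)\leq l$ for all distinct $x,y\in A$. So $A$ is closed and discrete in $\Gamma$. Hence $x\mapsto\{0,f_x\}$ is an usco onto a subset of $C_p(K)$ which separates points. Repeat the proof of Lemma \ref{span} with rational polynomials in place of linear combinations, and with $\mathbb{R}^K$ and $[-1,1]^K$ in place of $X^{**}$ and its ball. By the Stone--Weierstrass theorem, this gives $Nag(C_p(K))\leq\nu$.

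Suppose that $\phi$ is an usco from a space $M$ of weight at most $\nu$ onto $C(K)$ with the weak topology. Choose $p(x)\in M$ with $f_x\in\phi(p(x))$. Consider the intersections of a cylinder with at most $\rho$ sets $p^{-1}(V)$, with $V$ in a fixed base of size at most $\nu$. There are at most $\nu^\rho=\nu<|\Gamma|$ such intersections, so for some $x$ none of them equals $\{x\}$. List the basic neighbourhoods of $p(x)$ as $V_l$, $l<\nu$. We can choose recursively $x_l\neq x$ with $p(x_l)\in\bigcap_{k\leq l}V_k$ and with $i_l=\Delta(x_l,x)$ strictly increasing.

Then $p(x_l)\to p(x)$, so the net $(f_{x_l})_{l<\nu}$ has a weak cluster point. Since $\Delta(x_k,x_l)=i_k$ for $k<l$, each member of $\A$ contains $x_l$ only for a bounded set of indices $l$. So the net is pointwise null, and the cluster point is $0$.

On the other hand, $\{x_l:w\in F_{i_l}\}\in\A$ for every $w\in\Omega$. At this point of $K$, a convex combination $\sum a_lf_{x_l}$ takes the value $\sum a_l\mathbf{1}_{F_{i_l}}(w)$, whose integral over $\Omega$ is at least $1/2$. So all these convex combinations have norm at least $1/2$. By Mazur's theorem $0$ is not a weak cluster point, a contradiction.\qed\\

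We do not know whether a compact space with $Nag(C_p(K))<Nag(C(K))$ exists in ZFC alone.

\end{document}
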